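\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm}

\title{Tournaments, Double Counting, and Short Proofs \\ for NC-Teaching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sm}{\setminus}
\newcommand{\seq}{\subseteq}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\RTD}{\mathrm{RTD}}
\newcommand{\NCTD}{\mathrm{NCTD}}

\begin{document}

\maketitle

\begin{abstract}
No-clash teaching needs the fewest examples among all teaching models
that are collusion-free in the sense of Goldman and Mathias. Simon proved
three theorems about its dimension, the NCTD. The central one separates
the NCTD from the recursive teaching dimension (RTD). We give short,
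self-contained proofs of all three and strengthen two of them. First,
we obtain the description of the maximum classes of NCTD $1$ by
tournaments from the four label patterns on a pair of instances. Second,
we show that, for every $n\ge16$, some class of $n$ concepts has NCTD $1$
and RTD greater than $\log n-2\log\log n$. The proof is one union bound
over teaching sets. It needs neither a concentration inequality nor an
auxiliary property of tournaments. Third, we replace the analysis of
Johnson graphs by one double count. It shows that a class of NCTD $d$ over
$n\ge2d$ instances has at most $2\sqrt d\binom nd$ concepts, where the
previous bound was of order $2^d\binom nd/\sqrt d$.
\end{abstract}

\section{Introduction}

A teacher who knows the target concept can often convey it with very few
labeled examples. To keep the examples from serving as a mere code,
Goldman and Mathias~\cite{GM1996} required that further correct examples
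never make the learner abandon the target. Kirkpatrick, Simon and
Zilles~\cite{KSZ2019} identified the most economical model with this
property: no-clash teaching, or NC-teaching. Simon~\cite{S2022a,S2023}
then studied three questions about it:
\begin{itemize}
\item Which classes of NC-teaching dimension $1$ are largest?
\item How much can NC-teaching save over recursive teaching~\cite{ZLHZ2011}?
\item How many concepts over $n$ instances can be taught with $d$ examples each?
\end{itemize}
Our purpose is to reach his answers by simpler arguments. We start by
describing the earlier proofs and the parts of them that can be dropped.
Logarithms are to base $2$.

\subsection{The Gap between RTD and NCTD}

The RTD of a class of $n$ concepts is at most $\log n$~\cite{DFSZ2014}.
By~\cite[Theorem~3.7]{S2022a}, it can be at least
$\lfloor\log n-2\log\log(2n)\rfloor-4$ for all large $n$ even when the
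NCTD is $1$. The bound holds already for $\TD_{min}$, the least size of a
teaching set of any concept. We regard this as the main theorem
of~\cite{S2022a}; it is also the first result announced in the conference
version~\cite{S2023}.

The original proof uses a Chernoff bound to show that, in the class of a
random tournament, every label pattern on every $k$ instances is realized
at least twice. The simplest earlier proof that we know of is
in~\cite[Section~5]{S2022b}. It shows that every pattern on $k+1$
instances is realized (the ``strong $S_{k+1}$-property''), deduces that
every pattern on $k$ instances is realized twice (the ``strong
$S_{k,2}$-property''), and arrives at the bound $\log n-2\log\log(2n)-2$.
That paper also gives an explicit class, following Graham and
Spencer~\cite{GS1971}. Its analysis rests on character sums and loses a
factor of $2$ in the leading term.

Both probabilistic proofs establish more than is needed. A pattern that
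no concept realizes does no harm, so there is no reason to range over
patterns. We estimate directly the probability that a given set teaches a
given concept. The random class is still Simon's, and the first-moment
estimate is of the kind that Erd\H{o}s~\cite{E1963} introduced for
tournaments. What changes is that the patterns, the two intermediate
properties and the passage from $k+1$ to $k$ disappear. The calculation
then takes one line and gives a better bound, valid for all $n\ge16$.

\subsection{The Size of Maximum Classes}

A class of NCTD $d$ over $n$ instances has at most $2^d\binom nd$
concepts~\cite{KSZ2019}. For $d=1$, the classes attaining this bound are
determined in~\cite{S2022a} by a case analysis in one direction and a
cycle of eight equivalent assertions in the other. We treat both
directions at once.

For $d\ge2$, the bound is lowered in~\cite{S2022a} by a factor of
order~$\sqrt d$. That proof singles out the teaching sets whose
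multiplicity exceeds a threshold, shows that they span no large ``narrow
clique'' in a Johnson graph, bounds the density of such families, and
optimizes the threshold. We keep two of its ingredients: the pigeon-hole
principle on a subset of the domain, and averaging in the style of Katona,
Nemetz and Simonovits~\cite{KNS1964}. We apply them to the concepts
themselves, which makes the threshold and the graph unnecessary. It also
permits subsets of any size, and size $2d$ gives an exponentially better
bound.

\subsection{Structure of the Paper}

Section~\ref{sec:facts} collects the definitions.
Section~\ref{sec:tournaments} contains the characterization
(Theorem~\ref{th:dim1}) and the separation (Theorem~\ref{th:gap}). The
proof of the separation uses only the definitions and can be read on its
own. Section~\ref{sec:counting} contains the size bound
(Theorem~\ref{th:size}), and Section~\ref{sec:open} lists what remains open.

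\section{Definitions, Notations and Facts} \label{sec:facts}

A \emph{concept class} $\cC$ over $[n]=\{1,\ldots,n\}$ is a non-empty
family of subsets of $[n]$, called \emph{concepts}. The elements of $[n]$
are \emph{instances}. The \emph{pattern} of a concept $C$ on a set
$D\seq[n]$ is $C\cap D$, which we may also write as a string of $|D|$ bits.

\begin{definition}[Teaching Models~\cite{GK1995,ZLHZ2011,KSZ2019}]
Fix a class $\cC$ over $[n]$.
\begin{enumerate}
\item
A set $S\seq[n]$ is a \emph{teaching set} for $C\in\cC$ if no other
concept of $\cC$ has the same pattern on $S$. The least size of a teaching
set for any concept of $\cC$ is $\TD_{min}(\cC)$.
\item
An \emph{NC-teacher} assigns a set $T(C)\seq[n]$ to each $C\in\cC$ so that
any two distinct concepts $C,C'$ have different patterns on
$T(C)\cup T(C')$. The least $d$ for which some NC-teacher uses only sets
of size at most $d$ is $\NCTD(\cC)$.
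\item
Delete from $\cC$ the concepts that have a teaching set of size
$\TD_{min}(\cC)$, and repeat with the remaining class until it is empty.
The largest value of $\TD_{min}$ met in this process is $\RTD(\cC)$.
\end{enumerate}
\end{definition}

\noindent
Three facts can be read off from the definition:
\begin{enumerate}
\item $\RTD(\cC)\ge\TD_{min}(\cC)$.
\item $\NCTD(\cC)\ge1$ whenever $|\cC|\ge2$.
\item Teaching sets and NC-teachers keep their defining property when the
sets are enlarged. For $d\le n$, we may therefore replace ``size at most
$d$'' by ``size exactly $d$''.
\end{enumerate}

We write $M_{NC}(n,d)$ for the largest size of a class over $[n]$ whose
NCTD is at most $d$, and call a class attaining it \emph{NC-maximum}.
In~\cite{S2022a} the NCTD is required to equal $d$. This makes no
difference for $d=1$, and our upper bounds clearly carry over.

The following form of the no-clash condition is well known. It underlies
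the compression schemes of Kuzmin and Warmuth~\cite{KW2007}, and the case
$|D|=d+1$ is used in~\cite[Lemma~4.6]{S2022a}.

\begin{lemma} \label{lem:patterns}
Let $T$ be an NC-teacher for $\cC$ and let $D\seq[n]$. The concepts $C$
with $T(C)\seq D$ have pairwise different patterns on $D$. In particular,
there are at most $2^{|D|}$ of them.
\end{lemma}

\begin{proof}
Two such concepts $C\ne C'$ differ already on $T(C)\cup T(C')\seq D$.
\end{proof}

\section{Results on Tournaments and their Concept Classes}
\label{sec:tournaments}

Both results of this section concern the following classes.

\begin{definition}[Classes of a Tournament~\cite{S2022a}]
In a \emph{tournament} $G$ on $[n]$, any two distinct players play one
game, in which one of them beats the other. Put
\[ B_j=\{j\}\cup\{i\in[n]: j\mbox{ beats }i\} \enspace . \]
The class $\cC^1[G]$ consists of $B_1,\ldots,B_n$. The class $\cC^2[G]$
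consists of these sets and their complements in $[n]$.
\end{definition}

\subsection{The Largest Classes with NCTD 1}

\begin{theorem}[\cite{S2022a}] \label{th:dim1}
For every $n\ge1$, we have $M_{NC}(n,1)=2n$, and the classes attaining
this size are exactly the classes $\cC^2[G]$ with $G$ a tournament on $[n]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:patterns}, an NC-teacher assigns $\{j\}$ to at most two
concepts, and these differ at~$j$. Hence $M_{NC}(n,1)\le2n$. Moreover, a
class has size $2n$ and NCTD $1$ if and only if it can be listed as
$A_1,B_1,\ldots,A_n,B_n$, where $j\in B_j\sm A_j$ for all $j$ and
\begin{equation} \label{eq:four}
\mbox{$A_i,B_i,A_j,B_j$ show all four patterns on $\{i,j\}$ whenever $i\ne j$.}
\end{equation}
Here $A_j$ and $B_j$ are the two concepts to which $\{j\}$ is assigned.

Under~(\ref{eq:four}), exactly two of the four concepts contain $i$.
Exactly one of $A_i,B_i$ does, so exactly one of $A_j,B_j$ does. Thus
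(\ref{eq:four}) forces $A_j=[n]\sm B_j$ for all $j$.

A complementary pair shows on $\{i,j\}$ either the patterns $00,11$ or the
patterns $01,10$. The pair $A_i,B_i$ shows $00,11$ iff $j\in B_i$, and the
pair $A_j,B_j$ does so iff $i\in B_j$. For complementary pairs,
(\ref{eq:four}) therefore says precisely that exactly one of $j\in B_i$
and $i\in B_j$ holds, that is, that $B_1,\ldots,B_n$ come from a
tournament. In particular, the size $2n$ is attained.
\end{proof}

\subsection{The Separation of RTD from NCTD}

We come to the main theorem.

\begin{theorem} \label{th:gap}
For every $n\ge16$, there is a class $\cC$ of $n$ concepts over $[n]$ with
\[
\NCTD(\cC)=1\quad\mbox{and}\quad
\RTD(\cC)\ge\TD_{min}(\cC)>\log n-2\log\log n \enspace .
\]
\end{theorem}

\begin{proof}
Decide the games of a tournament $G$ on $[n]$ by independent fair coins,
and let $\cC=\cC^1[G]$. If $i$ beats $j$, then $i\in B_i\sm B_j$. So the
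$n$ concepts are always distinct, $B_j\mapsto\{j\}$ is an NC-teacher, and
$\NCTD(\cC)=1$.

Let $k=\lfloor\log n-2\log\log n\rfloor$. Since $n\ge16$, we have
$1\le k+1\le\log n\le n/4$. Fix a player $j$ and a set $S$ of size $k$,
and condition on the games within $S\cup\{j\}$. These determine
$B_j\cap S$. Each of the at least $3n/4$ players $i\notin S\cup\{j\}$ has
its own $k$ games against $S$, so the events $B_i\cap S=B_j\cap S$ are
independent and have probability $2^{-k}$. If $S$ is a teaching set for
$B_j$, none of them occurs. There are at most $n^{k+1}$ pairs $(j,S)$.
Using $1-x\le e^{-x}$ and $e^{3/4}>2$, we get
\begin{equation} \label{eq:union}
\Pr[\TD_{min}(\cC)\le k]\ \le\ n^{k+1}\left(1-2^{-k}\right)^{3n/4}
\ <\ 2^{\log^2n-n/2^k} \enspace .
\end{equation}
The right-hand side is at most $1$ because $2^k\le n/\log^2n$. Hence some
tournament has $\TD_{min}(\cC)\ge k+1$.
\end{proof}

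The same inequality shows that nearly every tournament gives such a
separation. The next statement contains~\cite[Corollary~3.9]{S2022a},
which has $-5$ in place of $-1$ and assumes $n$ to be large.

\begin{corollary}
Let $n\ge16$ and $k=\lfloor\log n-2\log\log(2n)\rfloor-1$. The fraction of
tournaments $G$ on $[n]$ with $\TD_{min}(\cC^1[G])\le k$ is less than
$(2n)^{-\log(2n)}$.
\end{corollary}

\begin{proof}
If $k<0$, the fraction is $0$. Otherwise $1\le k+1\le\log n$, which is all
that the derivation of~(\ref{eq:union}) requires of $k$. Since
$n/2^k\ge2\log^2(2n)$, the last exponent in~(\ref{eq:union}) is at most
$-\log^2(2n)$.
\end{proof}

\section{NC-Teachers and Double Counting} \label{sec:counting}

Section~\ref{subsec:bound} proves the new bound on $M_{NC}(n,d)$.
Section~\ref{subsec:compare} checks that it implies the bounds obtained
in~\cite{S2022a} from Johnson graphs.

\subsection{A Bound on the Size of NC-Maximum Classes} \label{subsec:bound}

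\begin{theorem} \label{th:size}
For all $1\le d\le m\le n$,
\[ M_{NC}(n,d)\le\frac{2^m}{\binom md}\cdot\binom nd \enspace . \]
\end{theorem}

\begin{proof}
Let $T$ be an NC-teacher for a class $\cC$ over $[n]$, with $|T(C)|=d$ for
all $C$. Count the pairs $(C,D)$ with $C\in\cC$, $T(C)\seq D\seq[n]$ and
$|D|=m$. Each $C$ occurs in $\binom{n-d}{m-d}$ pairs. By
Lemma~\ref{lem:patterns}, each $D$ occurs in at most $2^m$ pairs. Hence
\[ |\cC|\cdot\binom{n-d}{m-d}\le2^m\binom nm \enspace , \]
and the theorem follows from $\binom nm\binom md=\binom nd\binom{n-d}{m-d}$.
\end{proof}

\noindent
The choice $m=d$ gives the bound $2^d\binom nd$ of~\cite{KSZ2019}. The
choice $m=2d$ determines $M_{NC}(n,d)$ up to a factor of $2\sqrt d$:

\begin{corollary} \label{cor:size}
For $d\ge1$ and $n\ge2d$,
\[
\binom nd\le M_{NC}(n,d)\le\frac{4^d}{\binom{2d}d}\cdot\binom nd
\le2\sqrt d\cdot\binom nd \enspace .
\]
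\end{corollary}

\begin{proof}
For the first inequality, take all subsets of size $d$, with $T(C)=C$.
The second is Theorem~\ref{th:size}. For the third, put
$a_d=4^d/\binom{2d}d$ and note that $a_1=2$ and
$a_{d+1}/a_d=(2d+2)/(2d+1)\le\sqrt{(d+1)/d}$.
\end{proof}

\begin{remark} \label{rem:powerset}
The class of all subsets of $[n]$ has NCTD $\lceil n/2\rceil$~\cite{KSZ2019}.
Hence $M_{NC}(n,d)=2^n$ for $n\le2d$. In particular, the middle inequality
of Corollary~\ref{cor:size} is an equality for $n=2d$, so the factor
$4^d/\binom{2d}d$ cannot be replaced by a smaller function of $d$ alone.
\end{remark}

\subsection{Comparison with the Bounds from Johnson Graphs}
\label{subsec:compare}

For $2\le t\le d\le n$, Theorem~4.7 of~\cite{S2022a} bounds the size of a
class over $[n]$ of NCTD exactly $d$ by $2^d\binom nd$ times either of the
factors
\begin{equation} \label{eq:old}
h+(1-h)\frac2{t+1}\qquad\mbox{and}\qquad
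2\sqrt{\frac2{d+1}}-\frac2{d+1} \enspace .
\end{equation}
Here $h\in[0,1]$ is the largest fraction of the $d$-subsets of $[n]$ that
can be chosen with no $t+1$ of them inside a common set of size $d+1$.

If $n=d$, there is no such class, by Remark~\ref{rem:powerset}. If $n>d$,
then Theorem~\ref{th:size} with $m=d+1$ gives
\begin{equation} \label{eq:new}
M_{NC}(n,d)\le\frac2{d+1}\cdot2^d\binom nd \enspace .
\end{equation}
Both factors in~(\ref{eq:old}) are at least $2/(d+1)$. Indeed, the first
is a weighted mean of $1$ and $2/(t+1)$, and the second has the form
$2\sqrt x-x\ge x$ with $x=2/(d+1)\le1$. So~(\ref{eq:new}) implies both
bounds. For $d=2$ it reads $M_{NC}(n,2)\le(4n-4)n/3$, which also improves
the bound $(5n-4)n/3$ derived in~\cite[Corollary~4.9]{S2022a} from
Mantel's theorem.

\section{Open Problems} \label{sec:open}

Among classes of $n$ concepts with NCTD $1$, the largest RTD lies between
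$\log n-2\log\log n$ and $\log n$. For the explicit classes
of~\cite{S2022b}, the proven lower bound is about $\frac12\log n$.

\begin{description}
\item[Open Problem 1:]
Is a loss of order $\log\log n$ unavoidable? Can an explicit class with
NCTD $1$ reach an RTD of $(1-o(1))\log n$?
\end{description}

Corollary~\ref{cor:size} partly answers the third open problem
of~\cite{S2022a}, which asks for better bounds on $M_{NC}(n,d)$. We know
our bound to be exact for $d=1$ and for $n=2d$, but a gap remains when
$d\ge2$ and $n$ is large.

\begin{description}
\item[Open Problem 2:]
Determine the behavior of $M_{NC}(n,d)/\binom nd$ for fixed $d\ge2$ and
$n\to\infty$. Is its limit superior bounded independently of $d$?
\end{description}

\end{document}
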